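\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\newtheorem{quest}[thm]{Question}

\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\DD}{\mathbf D}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
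\DeclareMathOperator{\Ext}{Ext}

\title{\large BETTI NUMBERS OF BINOMIAL EDGE IDEALS\\ OF TREES AND BLOCK GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all multigraded Betti numbers of the binomial edge ideal of a tree and, more generally, of a generalized block graph. They are given by an explicit recursion over the blocks. In particular they do not depend on the field, and the Betti table can be computed in polynomial time. The proof lifts the Koszul complex to a complex of vector bundles on the projective line and builds this complex by iterated mapping cones. The same complex shows that the Betti numbers of chordal graphs detect the homology of arbitrary simplicial complexes, so independence of the field does not extend to that class.
\end{abstract}

\section{Introduction}

Let $k$ be a field, let $G$ be a simple graph on $n$ vertices, and let $S=k[x_v,y_v\mid v\in V(G)]$. The \textit{binomial edge ideal} of $G$, introduced in \cite{HHHKR} and \cite{Oh}, is
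\[
J_G=(x_uy_v-x_vy_u\mid uv\text{ is an edge of }G).
\]
A basic goal is to read the Betti numbers of $S/J_G$ from the graph. For the monomial edge ideal of a forest this was achieved twenty years ago: removing leaves gives a recursion for all Betti numbers that is valid over every field \cite{JK,HVT}. The binomial version of the problem is the following. Block graphs belong to it from the start, because the colon ideals that arise from a tree are binomial edge ideals of block graphs.

\begin{quest}\label{quest}
What are the graded Betti numbers of $S/J_G$ when $G$ is a tree, or more generally a block graph? Do they depend on $k$?
\end{quest}

Several parts of these Betti tables are known. The projective dimension was found for block graphs in \cite{EHH} and for generalized block graphs in \cite{KSM}. The linear strand is known for all graphs \cite{HKS}. For block graphs, Herzog and Rinaldo computed one extremal Betti number \cite{HR}, and the regularity was determined in \cite{MR,La}. For generalized block graphs, Kumar computed one extremal Betti number and bounded the regularity \cite{Ku}. Jayanthan, Kumar and Sarkar described the first syzygies of $J_G$ for a tree \cite{JKS}. The closest earlier work is that of Jayanthan, Sivakumar and Van Tuyl \cite{JSV}, who use Betti splittings to obtain the next total Betti number of a tree. Complete tables are available for special families, such as complete bipartite graphs \cite{SZ}, cycles and certain trees \cite{ZZ}, and closed graphs, for which one may pass to the initial ideal \cite{Pe}. To our knowledge, no formula or recursion for the whole table of an arbitrary tree has been found. For general graphs the Betti numbers can depend on the characteristic \cite[Example 5.9]{BMSW}.

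In this paper we answer Question \ref{quest} for all generalized block graphs and in the multigrading. Theorem \ref{main} attaches a polynomial to each vertex of a rooted block graph by an explicit rule, and reads all Betti numbers from the polynomial at the root. The rule does not involve $k$. It also determines the regularity and all extremal Betti numbers of generalized block graphs. We compute the ranks in the minimal resolution and do not construct its differentials.

The plan of the proof comes from Diethorn's work on the Koszul homology of monomial edge ideals of trees \cite{Di}. There the resolution is a mapping cone whose source is a tensor product over the branches of the tree \cite[Lemma 3.1]{Di}. The comparison map is a product of maps on the factors \cite[Lemma 3.3]{Di}, so homology classes can be followed one branch at a time. For binomial edge ideals the branches are no longer independent, since adjacent nonzero vectors $(x_v,y_v)$ must determine the same point of $\PP^1$. We restore the tensor decomposition by remembering this point, that is, by working with complexes of vector bundles on $\PP^1$. Our cones are not minimal, but their cancellation can be determined exactly because $\PP^1$ has no second cohomology. Computing Koszul homology by means of vector bundles is a classical method; see \cite{We}.

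The paper is arranged as follows. Section 2 collects what we need about graphs, cones and the projective line. In Section 3 we construct the complex and write it as a mapping cone. In Section 4 we prove the recursion, work out examples, and show that independence of the field fails for chordal graphs.

\section{Preliminaries}

We grade $S$ by $\NN^{V(G)}$, giving $x_v$ and $y_v$ the degree $\mathbf 1_v$, the unit vector at $v$. Put $U=kx\oplus ky$ and identify $U_v=kx_v\oplus ky_v$ with $U$. The Koszul complex of $S/J_G$ is
\[
K(G)=\textstyle\bigwedge\big(\bigoplus_vU_v\big)\otimes_kS/J_G,
\]
and $\beta_{i,a}(S/J_G)=\dim_kH_i(K(G))_a$. We record these numbers in the \textit{Betti polynomial}
\[
B_G=\sum_{i,a}\beta_{i,a}(S/J_G)\,t^is^a,\qquad s^a=\prod_vs_v^{a_v}.
\]
Setting every $s_v=s$ gives the usual graded Betti numbers. The Koszul complex of a disjoint union is the tensor product of those of its parts. So $B_G$ is multiplicative, and it suffices to treat connected graphs.

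\subsection{Binomial Edge Ideals and Block Graphs}

For $b\in\NN^{V(G)}$, a \textit{component of $b$} is a connected component of the subgraph induced on $\supp b$. For a set $Z$ of vertices put $b(Z)=\sum_{v\in Z}b_v$. The following description of $S/J_G$ is standard.

\begin{lemma}\label{pieces}
Sending $x_v$ to $x$ and $y_v$ to $y$, in the factor indexed by the component containing $v$, gives an isomorphism
\[
(S/J_G)_b\cong\bigotimes_{Z\text{ a component of }b}\Sym^{b(Z)}U.
\]
\end{lemma}

\begin{proof}
The map from $S_b$ is onto and kills $(J_G)_b$. Its kernel is spanned by differences of monomials with the same image. View a monomial of degree $b$ as a filling of slots by the letters $x$ and $y$, with $b_v$ slots at the vertex $v$. Exchanging the letters in two slots at equal or adjacent vertices does not change the class modulo $J_G$. These exchanges generate all permutations of the slots in a component. Hence monomials with the same image are congruent modulo $J_G$.
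\end{proof}

A \textit{clique} is a set of pairwise adjacent vertices, not necessarily maximal.

\begin{defn}
A \textit{block graph} is a graph in which every block is a clique. Equivalently, it is a chordal graph in which two distinct maximal cliques share at most one vertex. Following \cite{KSM}, a \textit{generalized block graph} is a chordal graph in which any three distinct maximal cliques $A_1,A_2,A_3$ with a common vertex satisfy $A_1\cap A_2=A_1\cap A_3=A_2\cap A_3$.
\end{defn}

Trees are block graphs, and block graphs are generalized block graphs. A \textit{blow-up} of a graph $T$ is obtained by replacing each vertex $v$ with a nonempty clique $C_v$, and joining all of $C_u$ to all of $C_v$ whenever $uv$ is an edge of $T$.

\begin{lemma}\label{blowup}
Every generalized block graph is a blow-up of a block graph.
\end{lemma}

\begin{proof}
Call two vertices equivalent if they lie in the same maximal cliques. Then $G$ is a blow-up of the subgraph $T$ induced on a set of representatives. The graph $T$ is chordal, and its maximal cliques are the intersections of those of $G$ with $V(T)$. Suppose that $u,v\in A_1\cap A_2$ for distinct maximal cliques $A_1,A_2$ of $G$. Any further maximal clique $A_3$ containing $u$ satisfies $A_1\cap A_3=A_1\cap A_2$, so it contains $v$. By symmetry $u$ and $v$ are equivalent. Thus two maximal cliques of $T$ share at most one vertex.
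\end{proof}

\subsection{Mapping Cones}

Complexes are indexed homologically, and $\cX[i]$ denotes $\cX$ with its homological degrees raised by $i$. The cone of a chain map $\phi:\cX\to\cY$ has terms $\cY_i\oplus\cX_{i-1}$ and differential
\[
\begin{bmatrix}\partial^{\cY}&\phi\\0&-\partial^{\cX}\end{bmatrix}.
\]
We work in the bounded derived category $\DD$ of coherent sheaves on $\PP^1=\operatorname{Proj}\Sym U$. Two maps are called \textit{isomorphic} if they agree after composing with isomorphisms of their sources and targets in $\DD$. Isomorphic maps have isomorphic cones, and the cone of a direct sum of maps is the direct sum of the cones. We only take tensor products of bounded complexes of vector bundles, so tensor products respect isomorphisms in $\DD$.

\subsection{Vector Bundles on the Projective Line}

We have $H^0(\cO(m))=\Sym^mU$ and $H^1(\cO(m))=0$ for $m\ge0$. For $m\geq1$ we have $H^0(\cO(-m))=0$ and $\dim H^1(\cO(-m))=m-1$. For every integer $m$ the Koszul sequence
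\begin{equation}\label{euler}
0\longrightarrow\textstyle\bigwedge^2U\otimes\cO(m-2)\longrightarrow U\otimes\cO(m-1)\longrightarrow\cO(m)\longrightarrow0
\end{equation}
is exact. If $\cE$ and $\cF$ are vector bundles, then
\begin{equation}\label{ext}
\operatorname{Hom}_{\DD}(\cE[-l],\cF)=\Ext^l(\cE,\cF)=0\qquad\text{for }l\ge2.
\end{equation}
Over any field, a vector bundle on $\PP^1$ is a direct sum of line bundles $\cO(m)$, with uniquely determined multiplicities \cite{HM}.

\begin{lemma}\label{twotypes}
If $\cF$ is a vector bundle with $H^1(\cF)=0$ and $H^0(\cF(-1))=0$, then
\[
\cF\cong\cO(-1)^{-\deg\cF}\oplus\cO^{\,\rank\cF+\deg\cF}.
\]
\end{lemma}

\begin{proof}
The two conditions say that every summand $\cO(m)$ has $m\ge-1$ and $m\le0$. The degree and the rank then determine the multiplicities.
\end{proof}

For $\cX\in\DD$ let $\varepsilon_{\cX}:R\Gamma(\cX)\otimes\cO\to\cX$ be the counit of adjunction. It is natural in $\cX$, it commutes with direct sums and shifts, and $R\Gamma(\varepsilon_{\cX})$ is the identity of $R\Gamma(\cX)$. If the terms of $\cX$ have no $H^1$, then $R\Gamma(\cX)=\Gamma(\cX)$ and $\varepsilon_{\cX}$ is termwise evaluation of sections. We abbreviate $\varepsilon_{\cO(-m)}$ to $\varepsilon_m$. Thus $\varepsilon_0$ is the identity of $\cO$, and for $m\ge1$
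\[
\varepsilon_m:H^1(\cO(-m))\otimes\cO[-1]\longrightarrow\cO(-m).
\]

\begin{defn}
A multigraded complex $\cX=\bigoplus_a\cX_a$ is \textit{admissible} if there are isomorphisms
\[
\cX_a\cong\bigoplus_{m\ge0}\bigoplus_i\cO(-m)[i]^{\,c_{m,i,a}}\quad\text{in }\DD,
\]
with only finitely many $c_{m,i,a}$ nonzero in all. In this case we put $[\cX]=\sum c_{m,i,a}\,z^mt^is^a$.
\end{defn}

The numbers $c_{m,i,a}$ are determined by the homology sheaves of $\cX$. A tensor product of admissible complexes is admissible, and $[\cX\otimes\cY]=[\cX][\cY]$. For a polynomial $f=\sum_{m\geq0}f_mz^m$ whose coefficients are free of $z$, define
\[
h(f)=t^{-1}\sum_{m\ge1}(m-1)f_m,\qquad\gamma(f)=f_0+h(f).
\]
The cohomology of line bundles shows that, for admissible $\cX$,
\begin{equation}\label{gamma}
\sum_{i,a}\dim H_i(R\Gamma(\cX_a))\,t^is^a=\gamma([\cX]).
\end{equation}

\section{Construction of the Complex}

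A \textit{rooted graph} is a pair $(G,C)$ in which $C$ is a nonempty clique of $G$. To such a pair we attach a complex on $\PP^1$ whose global sections are $K(G)$.

\begin{constr}\label{constr}
Let $b\in\NN^{V(G)}$. At most one component of $b$ meets $C$. Call it $Z_0$, and put $Z_0=\emptyset$ if there is none. Define
\[
\cM(G,C)_b=\cO(b(Z_0))\otimes\bigotimes_{Z\ne Z_0}\Sym^{b(Z)}U,
\]
where $Z$ runs over the remaining components of $b$. Each component of $b$ lies in a component of $b+\mathbf 1_v$. We let $x_v$ act as the map $\cM(G,C)_b\to\cM(G,C)_{b+\mathbf 1_v}$ that multiplies $x$ with the factors of all components lying in the new component of $v$. If that component meets $C$, the product is taken in the line bundle factor, using the maps $\Sym^pU\otimes\cO(q)\to\cO(p+q)$. The variable $y_v$ acts in the same way. These maps commute, so $\cM(G,C)=\bigoplus_b\cM(G,C)_b$ is a multigraded $S$-module in sheaves. Let
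\[
\cK(G,C)=\textstyle\bigwedge\big(\bigoplus_vU_v\big)\otimes\cM(G,C)
\]
be its Koszul complex. In each multidegree it is a bounded complex of vector bundles.
\end{constr}

\begin{lemma}\label{sections}
The terms of $\cK(G,C)$ have no $H^1$, and $\Gamma(\cK(G,C))\cong K(G)$. If $\cK(G,C)$ is admissible, then $B_G=\gamma([\cK(G,C)])$.
\end{lemma}

\begin{proof}
The terms are sums of line bundles $\cO(m)$ with $m\ge0$. By Lemma \ref{pieces}, $\Gamma(\cM(G,C))\cong S/J_G$ as $S$-modules. The last claim now follows from \eqref{gamma}.
\end{proof}

We use two operations on rooted graphs. The first gives a tensor product.

\begin{lemma}\label{tensor}
Let $(G_1,C_1),\dots,(G_l,C_l)$ be rooted graphs on disjoint vertex sets. Let $H$ be obtained from their union by making $D=C_1\cup\dots\cup C_l$ a clique. Then
\[
\cK(H,D)\cong\cK(G_1,C_1)\otimes\dots\otimes\cK(G_l,C_l).
\]
\end{lemma}

\begin{proof}
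For any multidegree, the component meeting $D$ is the union of the components in the graphs $G_i$ that meet $C_i$. The other components are unchanged. Since $\cO(p)\otimes\cO(q)=\cO(p+q)$, we get $\cM(H,D)\cong\bigotimes_i\cM(G_i,C_i)$, with the variables of $G_i$ acting on the $i$th factor. Now take Koszul complexes.
\end{proof}

The second operation adds a new root. We fix the following notation through Proposition \ref{step}. Let $(H_1,D_1),\dots,(H_r,D_r)$ be rooted graphs on disjoint vertex sets, where $r\ge0$. Let $G$ be obtained from their union by adding a nonempty clique $C$ of new vertices, each joined to every vertex of $D_1\cup\dots\cup D_r$. Put $\cL_j=\cK(H_j,D_j)$ and
\[
\varepsilon=\varepsilon_{\cL_1}\otimes\dots\otimes\varepsilon_{\cL_r}:
\Big(\bigotimes_jK(H_j)\Big)\otimes\cO\longrightarrow\bigotimes_j\cL_j.
\]
By Lemma \ref{sections} this is a chain map given by evaluation of sections. When $r=0$ it is the identity of $\cO$.

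Regard $C$ also as a complete graph, so that $\cM(C,C)_b=\cO(b(C))$. In $\cK(C,C)$, the terms with $b\ne0$ form a subcomplex $\cN$. The quotient is $\Lambda\otimes\cO$, where $\Lambda=\bigwedge(\bigoplus_{v\in C}U_v)$ has zero differential. The part of the Koszul differential that leads from $b=0$ to $b\ne0$ is a chain map
\[
\delta:\Lambda[-1]\otimes\cO\longrightarrow\cN,\qquad\text{and}\qquad\cK(C,C)=\cone(\delta).
\]

\begin{prop}\label{cone}
We have $\cK(G,C)\cong\cone(\delta\otimes\varepsilon)$.
\end{prop}

\begin{proof}
Write a multidegree as $b=(b_C,b_1,\dots,b_r)$. If $b_C=0$, then no component meets $C$, and
\[
\cM(G,C)_b=\Big(\bigotimes_j\Gamma(\cM(H_j,D_j))_{b_j}\Big)\otimes\cO.
\]
If $b_C\ne0$, then the components meeting the cliques $D_j$ all merge with $\supp b_C$, and
\[
\cM(G,C)_b=\cO(b(C))\otimes\bigotimes_j\cM(H_j,D_j)_{b_j}.
\]
The pieces with $b_C\ne0$ form a submodule whose Koszul complex is $\cN\otimes\bigotimes_j\cL_j$. The variables of $C$ kill the quotient module, so its Koszul complex is $\Lambda\otimes\bigotimes_jK(H_j)\otimes\cO$.

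The only remaining part of the differential comes from multiplying a piece with $b_C=0$ by $x_v$ or $y_v$, where $v\in C$. By Construction \ref{constr}, this evaluates the factor of the component meeting $D_j$ for each $j$, and then multiplies by $x$ or $y$. Hence this part of the differential is $\delta\otimes\varepsilon$.
\end{proof}

It remains to describe $\delta$. For $a\in\NN^C$ write $|a|=a(C)$, and let $p$ be the number of $v$ with $a_v=1$. The space $\Lambda_a=\bigotimes_v\bigwedge^{a_v}U$ is concentrated in homological degree $|a|$. Let $W_a$ be this vector space placed in degree zero.

\begin{lemma}\label{delta}
There is an exact sequence of vector bundles
\[
0\longrightarrow\cR_a\longrightarrow W_a\otimes\cO\overset{\theta_a}{\longrightarrow}\cE_a\longrightarrow0
\]
such that $\delta_a$ is isomorphic to $\theta_a[\,|a|-1]$. Its terms are as follows.
\begin{itemize}
\item[(i)] If all $a_v\le1$, then $\dim W_a=2^p$, $\cR_a=\cO(-p)$ and $\cE_a\cong\cO(1)^p\oplus\cO^{2^p-p-1}$.
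\item[(ii)] If $\max a_v=2$, then $\dim W_a=2^p$, $\cR_a=0$ and $\cE_a\cong\cO^{2^p}$.
\item[(iii)] If $\max a_v\ge3$, then all three terms vanish.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{tensor}, the projection $\pi_a:\cK(C,C)_a\to\Lambda_a\otimes\cO$ is the tensor product of the corresponding projections for the single vertices of $C$. For a single vertex, the complex is $\cO$ in degree $a_v=0$, and the projection is the identity. In degree $a_v=1$ it is $U\otimes\cO\to\cO(1)$, and by \eqref{euler} the projection is isomorphic to the inclusion $\cO(-1)[1]\to U\otimes\cO[1]$. In degree $a_v\ge2$ it is the exact complex \eqref{euler}.

Therefore $\pi_a$ is isomorphic to the shift by $|a|$ of an inclusion of a subbundle $\cR_a\to W_a\otimes\cO$, with $\cR_a$ and $W_a$ as stated. Since $\pi_a$ and $\delta_a[1]$ are consecutive maps in an exact triangle, $\delta_a$ is isomorphic to the quotient map $\theta_a$ shifted by $|a|-1$.

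Only the splitting in (i) is left. The dual of the inclusion $\cO(-p)\to U^{\otimes p}\otimes\cO$ induces on global sections the multiplication $H^0(\cO(1))^{\otimes p}\to H^0(\cO(p))$, which is onto. So its kernel $\cE_a^\vee$ has $H^1(\cE_a^\vee)=0$. Also $H^0(\cE_a^\vee(-1))=0$, because $\cE_a^\vee$ lies in a trivial bundle. As $\cE_a^\vee$ has rank $2^p-1$ and degree $-p$, Lemma \ref{twotypes} completes the proof.
\end{proof}

We collect these ranks and degrees in generating functions. Put
\[
\kappa(z)=\prod_{v\in C}(1+s_vtz),\qquad g=\kappa(1),\qquad e=\frac{d\kappa}{dz}(1).
\]
With the weights $w_a=s^at^{|a|}$, Lemma \ref{delta} gives
\begin{equation}\label{sums}
\begin{gathered}
\sum_a[\cR_a]\,w_a=\kappa(z),\qquad\sum_a(\rank\cR_a)\,w_a=g,\qquad\sum_a(\dim W_a)\,w_a=g^2,\\
\sum_a(\rank\cE_a)\,w_a=g^2-g,\qquad\sum_a(\deg\cE_a)\,w_a=e.
\end{gathered}
\end{equation}
Here $[\cR_a]$ is $z^p$ in case (i) and $0$ otherwise. The third formula holds because $\sum_j\dim\bigwedge^jU\,(s_vt)^j=(1+s_vt)^2$.

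\section{The Main Result}

We first define the operation that drives the recursion. Let $L_1,\dots,L_r$ be polynomials in $z$. Write $L_j=L_j^0+L_j^+$, where $L_j^0=L_j|_{z=0}$. For $I\subseteq\{1,\dots,r\}$ put
\[
P_I=\prod_{j\in I}L_j^+\prod_{j\notin I}L_j^0,\qquad Q_I=\prod_{j\in I}h(L_j)\prod_{j\notin I}L_j^0,
\]
and set
\[
P_0=P_\emptyset,\qquad P_1=\sum_{|I|=1}P_I=\sum_{m\ge1}p_mz^m,\qquad P_2=\sum_{|I|\ge2}P_I,\qquad Q_2=\sum_{|I|\ge2}Q_I.
\]
With $\kappa$, $g$ and $e$ attached to $C$ as above, define
\begin{equation}\label{theta}
\begin{split}
\Theta_C(L_1,\dots,L_r)={}&\kappa(z)P_0+t^{-1}\sum_{m\ge1}p_m\Big(\big(m(g^2-g)-e\big)z+e+(m-1)g\Big)\\
&+t^{-1}\big(ez^{-1}+g^2-g-e\big)P_2+g^2Q_2.
\end{split}
\end{equation}
This is a polynomial in $z$, since $z^2$ divides $P_2$. For $r=0$ it equals $\kappa(z)$.

\begin{prop}\label{step}
If $\cL_1,\dots,\cL_r$ are admissible, then so is $\cK(G,C)$, and
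\[
[\cK(G,C)]=\Theta_C([\cL_1],\dots,[\cL_r]).
\]
\end{prop}

\begin{proof}
Put $L_j=[\cL_j]$, and decompose each $\cL_j$ in $\DD$ as a sum of shifted line bundles. By naturality of the counit, $\varepsilon$ is isomorphic to a direct sum of shifts of maps $\varepsilon_{m_1}\otimes\dots\otimes\varepsilon_{m_r}$. There is one such map for each choice of a summand $\cO(-m_j)[i_j]$ in every $\cL_j$. By Proposition \ref{cone} and Lemma \ref{delta}, $\cK(G,C)$ is the direct sum of the cones of the maps
\[
\phi=\theta_a\otimes\varepsilon_{m_1}\otimes\dots\otimes\varepsilon_{m_r},
\]
shifted by $|a|-1+i_1+\dots+i_r$ and placed in the appropriate multidegrees. Only finitely many $a$ contribute. Let $I=\{j\mid m_j>0\}$. The choices of summands that give a fixed set $I$ are enumerated by $P_I$, in which the exponent of $z$ is $m_1+\dots+m_r$. We compute $\cone(\phi)$ in three cases.

\medskip\noindent\textit{Case 1: $I=\emptyset$.} Here $\phi=\theta_a$, whose cone is $\cR_a[1]$. By \eqref{sums}, the total contribution is $\kappa(z)P_0$.

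\medskip\noindent\textit{Case 2: $|I|=1$.} Let $m\ge1$ be the nonzero $m_j$, and put $Y=W_a\otimes H^1(\cO(-m))$. Then $\phi$ is the composition
\[
Y\otimes\cO[-1]\xrightarrow{\ 1\otimes\varepsilon_m\ }W_a\otimes\cO(-m)\xrightarrow{\ \theta_a(-m)\ }\cE_a(-m).
\]
Its cone is a vector bundle $\cF$ in degree zero, which sits in an exact sequence
\[
0\longrightarrow\cE_a(-m)\longrightarrow\cF\longrightarrow Y\otimes\cO\longrightarrow0.
\]
Up to sign, the connecting map $Y\to H^1(\cE_a(-m))$ is induced by $R\Gamma(\phi)$. Since $R\Gamma(\varepsilon_m)$ is the identity, this is the map on $H^1$ induced by the surjection $\theta_a(-m)$. It is onto because $H^2(\cR_a(-m))=0$. Hence $H^1(\cF)=0$.

The summands of $\cE_a$ have degree at most one and $m\ge1$, so $H^0(\cE_a(-m-1))=0$. Hence $H^0(\cF(-1))=0$, and Lemma \ref{twotypes} applies. We have
\[
\deg\cF=\deg\cE_a-m\rank\cE_a,\qquad\rank\cF=\rank\cE_a+(m-1)\dim W_a.
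\]
Using $\dim W_a-\rank\cE_a=\rank\cR_a$, we obtain
\[
\cF\cong\cO(-1)^{\,m\rank\cE_a-\deg\cE_a}\oplus\cO^{\,\deg\cE_a+(m-1)\rank\cR_a}.
\]
The shift by $|a|-1$ and the multidegree $a$ contribute the weight $t^{-1}w_a$. Summing over $a$ by \eqref{sums} gives the second term of \eqref{theta}.

\medskip\noindent\textit{Case 3: $|I|\ge2$.} Put $M=m_1+\dots+m_r\geq2$ and $Y=W_a\otimes\bigotimes_{j\in I}H^1(\cO(-m_j))$. Then $\phi$ is a map $Y\otimes\cO[-|I|]\to\cE_a(-M)$, so it is zero in $\DD$ by \eqref{ext}. Therefore
\[
\cone(\phi)\cong\cE_a(-M)\oplus\big(Y\otimes\cO[1-|I|]\big).
\]
The bundle $\cE_a(-M)$ is the sum of $\deg\cE_a$ copies of $\cO(1-M)$ and $\rank\cE_a-\deg\cE_a$ copies of $\cO(-M)$. By \eqref{sums}, these summands contribute $t^{-1}(ez^{-1}+g^2-g-e)P_2$. The trivial summand has weight $(\dim W_a)\,w_a\prod_{j\in I}t^{-1}(m_j-1)$, apart from the weights of the chosen shifts and multidegrees in the $\cL_j$. Summing over $a$ and over all choices gives $g^2Q_2$.

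\medskip
In each case only line bundles of degree at most zero occur. So $\cK(G,C)$ is admissible, and the contributions add up to \eqref{theta}.
\end{proof}

Now let $G$ be a connected generalized block graph. By Lemma \ref{blowup}, it is a blow-up of a connected block graph $T$, with cliques $C_v$ for $v\in V(T)$. Choose any vertex $\rho$ of $T$ as a root. Every block of $T$ has a unique vertex nearest to $\rho$. The \textit{child blocks} of $v$ are the blocks with at least two vertices whose nearest vertex is $v$, and their other vertices are the \textit{children} of $v$.

\begin{thm}\label{main}
Define polynomials $F_v$ recursively, starting from the vertices without children, as follows. If $A_1,\dots,A_r$ are the child blocks of $v$, put
\[
F_v=\Theta_{C_v}(L_1,\dots,L_r),\qquad\text{where}\quad L_j=\prod_{c\in A_j\smallsetminus\{v\}}F_c.
\]
Then, over every field $k$,
\[
\sum_{i,a}\beta_{i,a}(S/J_G)\,t^is^a=\gamma(F_\rho).
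\]
\end{thm}

\begin{proof}
Let $G_v$ be the subgraph of $G$ induced on the union of $C_v$ and the cliques $C_w$ for all descendants $w$ of $v$. We show by induction on the number of descendants that $\cK(G_v,C_v)$ is admissible, with polynomial $F_v$.

For each child block $A_j$, let $H_j$ be the subgraph induced on the union of the graphs $G_c$ with $c\in A_j\smallsetminus\{v\}$. Let $D_j$ be the union of the corresponding cliques $C_c$. Then $(H_j,D_j)$ arises from the rooted graphs $(G_c,C_c)$ as in Lemma \ref{tensor}. By induction, $\cK(H_j,D_j)$ is admissible with polynomial $L_j$.

There are no edges between different $H_j$, and each vertex of $C_v$ has neighbor set $D_j$ in $H_j$. So Proposition \ref{step} applies to $(G_v,C_v)$ and proves the claim. The case $r=0$ starts the induction. Finally $G_\rho=G$, and Lemma \ref{sections} gives $B_G=\gamma(F_\rho)$.
\end{proof}

For a block graph we may take $T=G$ and $C_v=\{v\}$. Then $g=1+s_vt$ and $e=s_vt$, and the recursion takes the following form.

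\begin{cor}\label{trees}
If $G$ is a connected block graph, then $B_G=\gamma(F_\rho)$, where
\begin{align*}
F_v={}&(1+s_vtz)P_0+\sum_{m\ge1}p_m\Big(\big((m-1)s_v+ms_v^2t\big)z+ms_v+(m-1)t^{-1}\Big)\\
&+(s_vz^{-1}+s_v^2t)P_2+(1+s_vt)^2Q_2.
\end{align*}
If $G$ is a tree, then the polynomials $L_1,\dots,L_r$ used to form $P_0,P_1,P_2,Q_2$ are the polynomials $F_c$ of the children $c$ of $v$.\hfill\qed
\end{cor}

\begin{cor}
The multigraded Betti numbers of the binomial edge ideal of a generalized block graph are independent of $k$. The graded Betti table, and with it the regularity and all extremal Betti numbers, can be computed in time polynomial in $n$.
\end{cor}

\begin{proof}
The recursion does not involve $k$. Each $F_v$ has degree at most two in every variable $s_w$ and degree at most $n$ in $z$, by induction. Its exponents of $t$ lie between $0$ and $2n$, because it is the polynomial of a Koszul complex on at most $2n$ variables. For $a\in\{0,1,2\}^n$, that complex has total rank at most $4^n3^n$ in multidegree $a$. So after setting all $s_w=s$, the polynomials $F_v$ have $O(n^3)$ terms, with coefficients of $O(n)$ digits. The same holds for the products of such polynomials over disjoint branches. Sums over subsets are avoided by the identities
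\[
P_2=\prod_jL_j-P_0-P_1,\qquad Q_2=\prod_j\gamma(L_j)-P_0-h(P_1).
\]
Thus polynomially many arithmetic operations on integers of polynomial size suffice.
\end{proof}

\begin{ex}
Set all $s_v=s$. A vertex without children has polynomial $1+stz$. By Lemma \ref{tensor}, the complete graph has Betti polynomial
\[
\gamma\big((1+stz)^n\big)=1+\sum_{i\ge1}i\binom n{i+1}s^{i+1}t^i,
\]
as given by the Eagon--Northcott complex. A star with $d$ leaves, rooted at its center, has polynomial
\[
F^{(d)}=(1+stz)\Big(1+ds^2t+s\sum_{j\ge2}\binom dj(st)^jz^{j-1}\Big).
\]
Applying $\gamma$ gives $1+ds^2t+\sum_{i\ge2}(i-1)\binom{d+1}{i+1}s^{i+2}t^i$, which recovers the case of stars in \cite{SZ}.

Now join the centers of stars with $d$ and $d'$ leaves by an edge. By Lemmas \ref{sections} and \ref{tensor}, the resulting tree has Betti polynomial $\gamma(F^{(d)}F^{(d')})$. For $d=d'=2$ we have $F^{(2)}=1+2s^2t+(st+3s^3t^2)z+s^4t^3z^2$, and the Betti table, with $\beta_{i,i+j}$ in column $i$ and row $j$, is
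\begin{center}
\begin{tabular}{c|cccccc}
&0&1&2&3&4&5\\\hline
0&1&--&--&--&--&--\\
1&--&5&--&--&--&--\\
2&--&--&12&4&--&--\\
3&--&--&--&13&12&3
\end{tabular}
\end{center}
Deleting the middle edge leaves a complete intersection of four quadrics, which has $\beta_{4,8}=1$. The table has $\beta_{4,8}=0$. So the usual mapping cone for adding this edge is not minimal.
\end{ex}

We finish by showing that independence of the field fails for chordal graphs. Let $\Delta$ be a simplicial complex on $C=\{1,\dots,q\}$ with minimal nonfaces $N_1,\dots,N_m$, where $m\ge2$. Let $G_\Delta$ consist of the clique $C$ and pairwise nonadjacent vertices $w_1,\dots,w_m$, where $w_j$ has neighbor set $N_j$. This is a split graph, so it is chordal.

\begin{prop}
Let $a$ take the value $2$ on $C$ and the value $1$ on each $w_j$. Then
\[
\beta_{i,a}(S/J_{G_\Delta})=(m-1)\dim_k\widetilde H_{i-q-m}(\Delta;k)\qquad\text{for all }i.
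\]
In particular, for every prime $p$ there is a chordal graph whose Betti numbers in characteristic $p$ differ from those in characteristic zero.
\end{prop}

\begin{proof}
The complex $\cK(G_\Delta,C)_a$ is the sum of the terms
\[
\Big(\bigotimes_v\textstyle\bigwedge^{a_v-b_v}U\Big)\otimes\cM(G_\Delta,C)_b,\qquad0\le b\le a.
\]
To such a term attach the set $\sigma=\{v\in C\mid b_v=0\}$. The differential can only shrink $\sigma$, so we may filter by $|\sigma|$. Suppose that $\sigma\notin\Delta$. Then $N_j\subseteq\sigma$ for some $j$, so $w_j$ is a component by itself whenever it lies in $\supp b$. The graded piece belonging to $\sigma$ then has the exact complex $U\otimes\cO\xrightarrow{\,1\,}U\otimes\cO$ as a tensor factor. We may therefore pass to the subcomplex of terms with $\sigma\in\Delta$.

For these terms $\supp b$ is connected and meets $C$. So the subcomplex is the part with $\sigma\in\Delta$ of
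\[
\big(\textstyle\bigwedge^2U\otimes\cO\to U\otimes\cO(1)\to\cO(2)\big)^{\otimes q}\otimes\big(U\otimes\cO\to\cO(1)\big)^{\otimes m}.
\]
In every factor, replace the last map by its kernel. By \eqref{euler}, this gives a subcomplex whose inclusion is a quasi-isomorphism on each graded piece of the filtration. Each of the first $q$ factors becomes $\cO\xrightarrow{\,1\,}\cO$ in degrees $2$ and $1$, and each of the others becomes $\cO(-1)[1]$. The result is the augmented chain complex of $\Delta$ tensored with $\cO(-m)$, with a face $\sigma$ in degree $q+m+|\sigma|$. Hence
\[
\cK(G_\Delta,C)_a\cong\bigoplus_l\widetilde H_l(\Delta;k)\otimes\cO(-m)[q+m+l+1].
\]
Applying $R\Gamma$ and Lemma \ref{sections} gives the formula. For the last statement, take a complex $\Delta$ with $p$-torsion in its integral homology. It has $m\geq2$, since a complex with at most one minimal nonface is contractible or a sphere.
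\end{proof}

\end{document}
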